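# Estimating Arboricity and Maximum Average Degree to Within $1\pm\varepsilon$ in Almost Optimal Query Complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

The arboricity $\alpha$ of a graph is, up to rounding, half the largest average degree of a subgraph. For every fixed $\varepsilon>0$, we estimate both quantities to within a factor $1\pm\varepsilon$ using $(n/\alpha)^{1+o(1)}$ `Degree` and `Neighbour` queries, with no advice on $\alpha$. This almost matches the known $\Omega(n/\alpha)$ lower bound. Earlier algorithms with about $n/\alpha$ queries achieved a factor $O(\log^2 n)$ [Eden, Mossel and Ron, 2022] or an unspecified constant [Dai, Ghaffari and Portmann, 2025]. Accuracy $1\pm\varepsilon$ was known with $\widetilde O(n)$ queries.

If `RandEdge` queries are also available and the number of edges $m$ is known, the complexity drops to $(m/\alpha^2)^{1+o(1)}$, which is again almost optimal. The main tool is a local procedure for bounded-degree graphs. It marks a noticeable part of every overly dense subgraph, marks only a $1/D$ fraction of a sparse graph, and needs just $D^{o(1)}$ probes per edge.

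## 1 Introduction

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices and $m\ge1$ edges, and let $E(S)$ be the set of edges inside $S\subseteq V$. The *density* of $G$ is
$$\rho=\max_{\emptyset\ne S\subseteq V}\frac{|E(S)|}{|S|},$$
so $2\rho$ is its maximum average degree. The *arboricity* $\alpha$ is the least number of forests that cover $E$, and it differs from $\rho$ by at most $3/2$. We want to estimate $\rho$ and $\alpha$ through the following queries.

- `Degree`$(v)$ gives the degree $d_v$.
- `Neighbour`$(v,i)$ gives entry $i$ of the adjacency list of $v$.
- `RandEdge` gives a uniformly random edge.
- `Pair`$(u,v)$ tells whether $uv\in E$. It appears only in the lower bound.

The average degree $d=2m/n$ of the whole graph is well understood. Feige [Fei06] approximated it within $2+\varepsilon$ from `Degree` queries, and Goldreich and Ron [GR08] reached $1+\varepsilon$ by adding `Neighbour` queries. Eden, Ron and Seshadhri [ERS19] showed that about $\alpha/d$ queries suffice when $\alpha$ is supplied. Beretta, Chakrabarty and Seshadhri [BCS26] determined what `RandEdge` and structural queries contribute. Chanda [Cha25] used `RandEdge` to obtain the bound $\alpha/d$ with no graph parameter supplied.

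Much less is known about estimating $\alpha$, the parameter that governs these bounds. The subgraph that determines $\alpha$ can be tiny, and degrees need not reveal it. Sparsification gives accuracy $1+\varepsilon$ with $\widetilde O(n)$ queries ([MTVV15], as noted in [EMR22]), where $\widetilde O$ hides factors polylogarithmic in $n$. Eden, Mossel and Ron [EMR22] obtained an $O(\log^2n)$-approximation with $\widetilde O(n/\alpha)$ queries and asked for a better factor at similar cost. Dai, Ghaffari and Portmann [DGP25] improved the factor to a constant and left the best constant open. They expect that their algorithm, even fully optimized, would not come close to $2$. Both algorithms simulate the peeling of low-degree vertices, which already loses a factor $2$ when carried out exactly.

> *Can the maximum average degree be estimated as accurately as the average degree, using little more than the number of queries needed to hit a densest subgraph?*

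We show that it can, with or without `RandEdge` queries.

Section 2 states the results and Section 3 explains the ideas. Section 4 lists the standard facts we use. Section 5 gives the algorithm and Section 6 the lower bounds. The two longest proofs are in Appendix B.

## 2 Overview of Our Results

Throughout, $\varepsilon\in(0,1)$ is fixed. We write $x^{1+o(1)}$ for a bound of the form
$$(x+2)\exp\big(c\ln^{1-\gamma}(x+2)\big),$$
where $c$ depends only on $\varepsilon$ and $\gamma=2^{-O(1/\varepsilon)}$.

> **Theorem 1 (Upper Bound – Local Queries).** There is an algorithm that, given $n$ and `Degree` and `Neighbour` access to a graph on $[n]$, returns $\widehat\alpha\in(1\pm\varepsilon)\alpha$ and $\widehat\rho\in(1\pm\varepsilon)\rho$ with probability at least $9/10$. Its expected number of queries is $(n/\alpha)^{1+o(1)}$.

> **Theorem 2 (Upper Bound – Random Edges).** Given $m$ and `Degree`, `Neighbour` and `RandEdge` access, the same guarantee can be achieved with $(m/\alpha^2)^{1+o(1)}$ queries in expectation.

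| Reference | Factor | Queries | Uses `RandEdge` |
|---|---|---|---|
| [MTVV15] | $1+\varepsilon$ | $\widetilde O(n)$ | no |
| [EMR22] | $O(\log^2 n)$ | $\widetilde O(n/\alpha)$ | no |
| [DGP25] | $O(1)$ | $\widetilde O(n/\alpha)$ | no |
| Theorem 1 | $1+\varepsilon$ | $(n/\alpha)^{1+o(1)}$ | no |
| Theorem 2 | $1+\varepsilon$ | $(m/\alpha^2)^{1+o(1)}$ | yes |

*Table 1: Algorithms for estimating arboricity.*

**Remark (Optimality).** Without `RandEdge`, $\Omega(n/\alpha)$ queries are necessary [BHNT15, EMR22]. With `RandEdge`, the usual hidden-clique argument gives $\Omega(m/\alpha^2)$ (Proposition 9). So both exponents are optimal. Up to the $o(1)$ terms, `RandEdge` saves a factor $\alpha/d$.

Theorem 2 follows from a test that needs neither $n$ nor $m$.

> **Theorem 3 (Upper Bound – Size-Oblivious Test).** There is an algorithm that, given an integer $k\ge1$ and a number $N\ge1$, makes $N^{1+o(1)}$ `Degree`, `Neighbour` and `RandEdge` queries. With probability at least $9/10$, it answers *sparse* if $\rho\le k$, and *dense* if some $S$ has $|E(S)|\ge\max\{(1+\varepsilon)k|S|,\ m/N\}$.

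**Remark (Property testing).** Suppose that $\eta m$ edges must be deleted to bring $\rho$ down to an integer $k'\ge(1+\varepsilon)k$. The deficiency form of Hall's theorem gives a set $S$ with $|E(S)|\ge k'|S|+\eta m$, so Theorem 3 detects this with $(1/\eta)^{1+o(1)}$ queries. The arboricity tester of Eden, Levi and Ron [ELR20] has a gap of $3$ and a term $(1/\eta)^{O(\log(1/\eta))}$ in its cost. On the other hand, it is tolerant and does not use `RandEdge`.

## 3 Overview of Techniques and Key Ideas

### 3.1 Setup and Notation

We write $E_v$ for the set of edges at $v$, and $q(F)=\sum_{f\in F}q_f$ for any numbers $q_f$. An *$a$-assignment* of a multigraph gives each edge to one of its endpoints, its *owner*, so that no vertex owns more than $a$ edges. A loop has a single endpoint. To an integer $L$, called a *scale*, we attach
$$\Delta=\exp(L),\qquad B=\exp(L^{25}),\qquad D=\exp(L^{26}).\tag{1}$$
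What matters is that $B=D^{1/L}$. We have not optimized the exponents.

A *clock* is a randomized procedure that takes an edge of $G$ as input, runs for a positive number of *ticks*, and stops without output. In each tick it makes at most one `Degree` or `Neighbour` query. It may idle, and it can be paused and resumed. Its *duration* on $e$ is its number of ticks. Its *mass* is the sum of its expected durations over all $e\in E$.

### 3.2 Upper Bound

**Running time as the signal.** We build a clock that has small mass when $\rho\le k$, and is very slow on a constant fraction of the edges of a set $S$ of density at least $(1+\varepsilon)k$. Running it on sampled edges under a time limit separates the two cases. Deciding by whether a query budget runs out is an idea from [EMR22, DGP25].

The clock is built in phases. In the sparse case, a phase multiplies the mass by at most $B^2$. In the dense case, it multiplies the duration by $D$ on an $\Omega(\varepsilon)$ fraction of $E(S)$. Since $B=D^{o(1)}$, the second effect wins.

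**Reducing to bounded degree.** A phase samples edges at rate roughly $1/k$, as in [BHNT15, MTVV15], and treats the old durations as edge weights. An edge that is negligible at a vertex may not be assigned to that vertex. In a sparse graph, this restriction harms only an $O(1/D)$ fraction of the weight. Each vertex has at most $\Delta$ significant edges, so the remaining assignment problem has bounded degree. Edges between the two regimes are ignored, and for one of $O(1/\varepsilon)$ scales there are few of them in $S$.

**The bounded-degree problem.** The natural tool is multiplicative weights [BGM14, SV20]: each vertex selects its heaviest edges, and neglected edges gain weight. The usual analysis needs order $\log D$ rounds to cover all but a $1/D$ fraction of the edges. Local simulation [PR07] then costs $\mathrm{poly}(D)$ probes, which is too much.

We additionally rescale the weights using random walks of length $T$. Such a walk costs only $T$ steps, yet the rescaling fails only on a fraction $\exp(-\Omega(T/L^2))$ of the total weight. This follows from a forward–backward martingale decomposition in the manner of Lyons and Zheng [LZ88].

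The price is a step size of $1/T$, and hence more than $T$ rounds, so nothing has been gained yet. The gain comes from grouping the rounds into blocks. After each block we cut off the failed vertices at a random radius, as in low-diameter decompositions [LS93]. Each failure then confines a vertex to an exponentially smaller part of the graph but spoils only one block. With $L^{22}$ rounds, the fraction of vertices that lose many blocks is about $\exp(-L^{27})$.

### 3.3 Lower Bound

We hide a clique on $2\alpha$ vertices in a graph of smaller arboricity. A local query finds it with probability $O(\alpha/n)$, and a random edge finds it with probability $O(\alpha^2/m)$.

## 4 Preliminaries

**Lemma 4 (Nash-Williams [NW64]).** $\alpha=\max_{|S|\ge2}\lceil |E(S)|/(|S|-1)\rceil$.

Since $|E(S)|\le\binom{|S|}2$, we have $|E(S)|/(|S|-1)\le|E(S)|/|S|+1/2$. Hence
$$\rho\le\alpha\le\rho+3/2.\tag{2}$$

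**Lemma 5 (Hakimi [Hak65]).** For an integer $k$, a graph has a $k$-assignment if and only if $\rho\le k$.

We also use two standard tail bounds.

- *Chernoff.* If $Y$ is a sum of independent indicators, $\mathbb EY\le\mu$ and $0<\varepsilon\le1$, then $\Pr[Y\ge(1+\varepsilon)\mu]\le\exp(-\varepsilon^2\mu/3)$.
- *Azuma–Hoeffding.* If $Y_1,\dots,Y_T\in[-1,1]$ each have nonpositive mean given the past, then $\Pr[\sum_iY_i\ge t]\le\exp(-t^2/(2T))$ for $t>0$.

## 5 The Algorithm

### 5.1 The Building Blocks

#### 5.1.1 `Mark`

The input is an integer $a\ge1$ and a multigraph $K$, loops allowed, with at most $\Delta$ edges at each vertex. A *probe* to a vertex returns its incident edges. Put
$$b=L^{11},\qquad R=b^2=L^{22},\qquad T=L^{20},\qquad I=L^{10}.$$

Each edge consists of two *darts*, one leaving each endpoint and pointing to the other. Both darts of a loop leave its vertex. A dart inherits all numbers attached to its edge.

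The procedure deletes edges as it runs, and all notions refer to the current graph. It maintains positive numbers $M_e$ and $y_v$ and counters $s_v$. These determine
$$w_e=M_ey_uy_v\quad(e=uv),\qquad \pi_v=\sum_{h\text{ leaves }v}w_h,\qquad C_v=\pi_v/y_v^2 .$$
*The walk* leaves $v$ along the dart $h$ with probability $w_h/\pi_v$. A vertex with no edges left keeps its values and takes no further part.

> **Algorithm 1: `Mark`$(K,a)$**
>
> 1. Set all $M_e=1$, $y_v=1$ and $s_v=0$.
> 2. Perform $b$ *blocks*. A block consists of $b$ *rounds* followed by one *cut*.
>
>    **Round.**
>    - Each vertex selects its $a$ incident edges of largest $w_e$, or all of them if it has fewer. Ties are broken by a fixed order. Let $g_e\in\{-1,0,1\}$ be one minus the number of vertices that select $e$.
>    - Each vertex $v$ starts $L^{90}$ independent walks $e_1,\dots,e_{T-1}$. Let $\widehat x_v$ be the average over these walks of $\frac1T\sum_{j=0}^{T-1}\exp\big((g_{e_1}+\dots+g_{e_j})/T\big)$.
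>    - Simultaneously set $M_e\gets M_e\exp(g_e/T)$ and $y_v\gets y_v\widehat x_v$. The vertex $v$ *fails* if this raises $\ln C_v$ by more than $1/(LT)$.
>
>    **Cut.** Draw $r$ uniformly from $\{0,\dots,L^{12}-1\}$. Let $Y$ be the set of vertices within distance $r$ of a vertex that failed in this block. Increase $s_v$ by one for each $v\in Y$. Delete all edges between $Y$ and its complement.
> 3. Mark every undeleted edge whose endpoints have $s_v\ge I$.

The cuts keep $s_v$ constant on each component of the current graph.

**Lemma 6.** For all sufficiently large $L$, the set $X$ of marked edges has the following properties.

1. Whether a given edge is in $X$ can be decided with at most $B$ probes, all within its component of $K$.
2. If $F$ is a set of edges whose endpoints all lie in $S$, then $\mathbb E|F\setminus X|\le a|S|+12|F|/L$.
3. If $Z$ is a set of edges such that $K-Z$ has an $a$-assignment, then the edge set $F$ of each component of $K$ satisfies $\mathbb E|X\cap F|\le|F|/D+B|Z\cap F|$.

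The proof is in Appendix B.1.

#### 5.1.2 `Delay`

Fix $\varepsilon\le1/8$, an integer $k\ge1$, and $N\ge N_0(\varepsilon)$. Set
$$J=\lceil4/\varepsilon\rceil,\qquad\gamma=26^{-J},\qquad L_1=\lfloor\ln^\gamma N\rfloor,\qquad L_{j+1}=L_j^{26},$$
$$p=\min\Big\{1,\frac{3\ln N}{\varepsilon^2k}\Big\},\qquad a=\lfloor(1+2\varepsilon)pk\rfloor.$$
Let $\Delta_j,B_j,D_j$ be given by (1) for $L=L_j$. Then $D_j=\Delta_{j+1}$ and $D_J\le N$. We take $N_0$ sufficiently large. In particular, $L_1\ge13/\varepsilon$, $1\le pk\le\Delta_1$, and Lemma 6 applies at every scale.

Let $\mathcal C$ be a clock and let $j\in[J]$. We drop the index $j$ from $L,\Delta,B,D$. Consider an *experiment* with the following independent parts.

- The clock $\mathcal C$ is run once on every edge $f$, independently, with duration $q_f$.
- A set $H$ contains each edge independently with probability $p$. Put $H_u=H\cap E_u$ and $\lambda_u=q(H_u)+pd_u$.
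- Every position of every adjacency list gets an independent uniform rank in $[0,1]$. Let $A_u(x)$ be the set of edges whose rank in the list of $u$ is at most $1/(xk)$.
- A shift $\sigma$ is uniform in $[0,1]$. The *band* of a non-isolated vertex $u$ is $\lfloor\sigma+L^{-2}\ln\lambda_u\rfloor$.

Let $u$ be an endpoint of $f\in H$. We call $u$ *closed to $f$* if $q(A_u(D))\ge q_f$. We call it *open to $f$* if it is not closed and $\lambda_u\le\Delta q_f$. It may be neither. The edge $f$ is *blocked* if both endpoints are closed to it.

Define a multigraph $K$ on $V$ from the edges of $H$. An edge with one open and one closed endpoint becomes a loop at the open one. An edge with two open endpoints in the same band is kept as it is. All other edges are omitted.

An edge $f$ of $K$ at $u$ satisfies $\lambda_u/\Delta\le q_f\le\lambda_u$, so $K$ has at most $\Delta$ edges at each vertex. Bands are constant on components, and therefore
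$$\text{within a component of }K,\text{ all the numbers }q_f,\lambda_u\text{ agree up to a factor }\exp(2L^2).\tag{3}$$
The experiment ends by running `Mark`$(K,a)$, which marks a set $X$.

> **Algorithm 2: the clock `Delay`$_j(\mathcal C)$ on input $e$**
>
> Perform a fresh copy of the experiment conditioned on $e\in H$, revealing only the parts needed below. Simulated ticks of $\mathcal C$ count as ticks.
>
> 1. Run $\mathcal C$ on $e$ until it stops.
> 2. For each endpoint $u$ of $e$ with $q(A_u(\Delta))<q_e$, compute $\lambda_u$ and idle for $\lceil\lambda_u\rceil$ ticks.
> 3. If $e$ is blocked or $e\in X$, idle for $\lceil Dq_e\rceil$ ticks.

Write $q'_e\ge q_e$ for the duration of this run.

**Lemma 7.** `Delay` can be implemented so that the following hold for every clock $\mathcal C$.

1. If $\rho\le k$, then for every $j\in[J]$ the mass of `Delay`$_j(\mathcal C)$ is at most $B_j^2$ times the mass of $\mathcal C$.
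2. If $S\ne\emptyset$ and $|E(S)|\ge(1+8\varepsilon)k|S|$, then some $j\in[J]$ satisfies $\Pr[q'_e\ge D_jq_e]\ge\varepsilon$ for a uniformly random $e\in E(S)$.

The implementation and the proof are in Appendix B.2.

### 5.2 Testing a Guess – `Compare`

The *size* of a sequence $(j_1,\dots,j_t)$ over $[J]$ is $\Sigma=\sum_i\ln D_{j_i}$. A *schedule* is a sequence of size at least $(4/\varepsilon)\ln N$ none of whose proper prefixes has this property. Its clock is $\mathcal C_t$, where $\mathcal C_0$ stops after one tick and $\mathcal C_i=$ `Delay`$_{j_i}(\mathcal C_{i-1})$.

Every schedule has $\Sigma\le(5/\varepsilon)\ln N$ and $t\le\Sigma/L_1$. So there are $N^{O_\varepsilon(1/L_1)}$ schedules, and each satisfies
$$\prod_iB_{j_i}^2\le\exp(2\Sigma/L_1)\le\Phi:=N^{10/(\varepsilon L_1)}.\tag{4}$$

An *edge trial* runs a clock on an edge returned by `RandEdge`. A *vertex trial* picks a uniform vertex, samples each edge at it independently with probability $1/k$, and runs the clock on every sampled edge. Each query used for sampling counts as a tick.

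> **Algorithm 3: `Compare`$(k,N)$, with either kind of trial**
>
> 1. Replace $N$ by $\max\{N,N_0\}$.
> 2. For each schedule, perform $\lceil24N/\varepsilon^2\rceil$ independent trials of its clock.
> 3. Let $Q$ be $50\Phi$ times the total number of trials. Abort and answer *dense* as soon as step 2 needs more than $Q$ ticks. Otherwise answer *sparse*.

**Lemma 8.** `Compare` makes $N^{1+o(1)}$ queries. If $\rho\le k$, it answers *sparse* with probability at least $9/10$. If a nonempty $S$ has $|E(S)|\ge(1+8\varepsilon)k|S|$, it answers *dense* with probability at least $9/10$ in each of these cases:

- it uses edge trials and $|E(S)|\ge m/N$;
- it uses vertex trials and $N\ge n/k$.

*Proof.* We have $Q=N^{1+O_\varepsilon(1/L_1)}$. This gives the query bound, and $Q<N^2$ if $N_0$ is large.

Suppose $\rho\le k$. By Lemma 7(1) and (4), the clock of every schedule has mass at most $\Phi m$. Since $m\le nk$, a trial of either kind takes at most $5\Phi$ ticks in expectation. Markov's inequality gives the claim.

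Now let $S$ be as in the statement. Build a schedule by choosing $j_1,j_2,\dots$ in turn from Lemma 7(2). A run of $\mathcal C_t$ on a uniform $e\in E(S)$ begins with a run of $\mathcal C_{t-1}$ on $e$, which begins with a run of $\mathcal C_{t-2}$, and so on. Call the durations $1=q^{(0)}\le\dots\le q^{(t)}$.

Let $\Gamma$ be the sum of $\ln D_{j_i}$ over those $i$ with $q^{(i)}\ge D_{j_i}q^{(i-1)}$. Then $\Gamma\le\Sigma$ and $\mathbb E\Gamma\ge\varepsilon\Sigma$. So with probability at least $\varepsilon/2$ we have $\ln q^{(t)}\ge\Gamma\ge\varepsilon\Sigma/2\ge2\ln N$. Writing $\phi_e$ for the probability that $\mathcal C_t$ takes at least $N^2$ ticks on $e$, we get
$$\phi(E(S))\ge\varepsilon|E(S)|/2 .$$
Hence an edge trial takes at least $N^2$ ticks with probability at least $\varepsilon/(2N)$.

For vertex trials, let $U=\{v\in S:\phi(E_v\cap E(S))\ge\varepsilon k/4\}$. Since $G$ is simple, $|S|\ge k$, and so
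$$|U|^2/2\ \ge\ \phi(E(U))\ \ge\ \varepsilon|E(S)|/2-\varepsilon k|S|/4\ \ge\ \varepsilon k^2/4 .$$
Thus $|U|\ge\varepsilon k$. A trial from a vertex of $U$ takes at least $N^2$ ticks with probability at least $1-\exp(-\varepsilon/4)\ge\varepsilon/8$.

In both cases, each trial of this schedule exhausts the budget with probability at least $\varepsilon^2/(8N)$. The probability that none does is at most $\exp(-3)<1/10$. ∎

### 5.3 Estimating without Advice – `Estimate`

For Theorem 1 use vertex trials, $k_0=n$ and $N(k)=n/k$. For Theorem 2 use edge trials, $k_0=\lceil\sqrt m\rceil$ and $N(k)=m/k^2$. In both cases $\rho\le k_0$. A set of density at least $k$ spans at least $k^2$ edges. So in both cases `Compare`$(k,N(k))$ separates $\rho\le k$ from $\rho\ge(1+8\varepsilon)k$.

> **Algorithm 4: `Estimate`**
>
> For $i=0,1,2,\dots$:
>
> 1. If $k_0(1+\varepsilon)^{-i}<1/\varepsilon$, read all edges and return the exact values. With `RandEdge`, do this by sampling until $m$ distinct edges have appeared.
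> 2. Let $k_i=\lceil k_0(1+\varepsilon)^{-i}\rceil$. Take the majority of $O(i+1)$ runs of `Compare`$(k_i,N(k_i))$, enough for error probability $4^{-i}/20$. If it is *dense*, return $\widehat\alpha=\widehat\rho=k_i$.

### 5.4 Final Bounds

Theorem 3 is Lemma 8 for edge trials, with $\varepsilon/8$ in place of $\varepsilon$.

*Proof of Theorems 1 and 2.* With probability at least $9/10$, no majority is wrong. If the algorithm then returns $k_i$ in step 2, we have $i\ge1$ and
$$k_i<\rho<(1+8\varepsilon)k_{i-1}\le(1+8\varepsilon)(1+\varepsilon)^2k_i .$$
Since $k_i\ge1/\varepsilon$, (2) shows that $k_i$ is within a factor $1\pm O(\varepsilon)$ of both $\rho$ and $\alpha$. Rescaling $\varepsilon$ gives the stated accuracy.

Iteration $i$ has expected cost $O_\varepsilon((i+1)(1+\varepsilon)^{4i})=O_\varepsilon(2^i)$, even if it reads the graph. If $i\ge1$ and $(1+8\varepsilon)k_{i-1}\le\rho$, it is reached with probability at most $4^{1-i}$. These iterations contribute $O_\varepsilon(1)$ in total.

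There are $O_\varepsilon(\log(2+k_0/\alpha))$ other iterations. Those that call `Compare` have $k_i=\Omega(\alpha)$, so together they cost $N(\alpha)^{1+o(1)}$. If one of them reads the graph, then $\alpha=O(1/\varepsilon)$. Reading then costs $O(n/\varepsilon)$ local queries, or $O(m\log(2m))$ expected `RandEdge` queries. Both are within the claimed bounds. ∎

## 6 Lower Bounds

The first bound below is known [BHNT15, EMR22]. We include the standard argument in order to cover `RandEdge`.

**Proposition 9.** Let $\alpha\ge12$ be a multiple of $4$, and let $2\alpha^2\le m\le n\alpha/8$. Suppose an algorithm estimates the arboricity of every graph with $n$ vertices and $m$ edges within $1\pm1/3$, with probability $9/10$. Then on some such graph of arboricity $\alpha$, its expected number of queries is

1. $\Omega(n/\alpha)$, if it uses `Degree`, `Neighbour` and `Pair`;
2. $\Omega(m/\alpha^2)$, if it also uses `RandEdge`.

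*Proof.* Note that $n\ge16\alpha$. Fix a set $W$ of $8\alpha$ vertices. On the other vertices place $m-\binom{2\alpha}2$ edges with maximum degree at most $\alpha/2$. Form $G_1$ by adding a clique on $2\alpha$ vertices of $W$. Form $G_0$ by adding the same number of edges inside $W$ with maximum degree at most $\alpha/2$. Subgraphs of $(\alpha/2)$-regular graphs provide the required pieces. The arboricity of $G_1$ is $\alpha$. By (2), that of $G_0$ is at most $3\alpha/8$. So no output is correct for both.

Relabel both graphs by one uniform permutation, and couple the two runs. They agree until a query names a vertex of $W$ or `RandEdge` returns an edge inside $W$. During the first $n/8$ queries, each previously unseen label that is named lies in $W$ with probability $O(\alpha/n)$. Each random edge lies inside $W$ with probability at most $2\alpha^2/m$. Also $\alpha/n\le\alpha^2/m$.

Suppose the expected cost on every relabelling of $G_1$ is at most $Q$, a sufficiently small constant times the claimed bound. With probability at least $0.8$, the run on $G_1$ answers correctly within $10Q$ queries. The runs diverge by then with probability at most $1/2$. So the algorithm errs on $G_0$ with probability at least $0.3$, a contradiction. ∎

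## References

- [BCS26] L. Beretta, D. Chakrabarty, C. Seshadhri. Faster estimation of the average degree of a graph using random edges and structural queries. SODA 2026. arXiv:2507.06925.
- [BGM14] B. Bahmani, A. Goel, K. Munagala. Efficient primal-dual graph algorithms for MapReduce. WAW 2014.
- [BHNT15] S. Bhattacharya, M. Henzinger, D. Nanongkai, C. Tsourakakis. Space- and time-efficient algorithm for maintaining dense subgraphs on one-pass dynamic streams. STOC 2015.
- [Cha25] D. Chanda. Improved bounds for estimating average degree of graphs. arXiv:2511.03650.
- [DGP25] J. Dai, M. Ghaffari, J. Portmann. Constant approximation of arboricity in near-optimal sublinear time. arXiv:2512.18416.
- [ELR20] T. Eden, R. Levi, D. Ron. Testing bounded arboricity. ACM Trans. Algorithms, 2020. arXiv:1707.04864.
- [EMR22] T. Eden, S. Mossel, D. Ron. Approximating the arboricity in sublinear time. SODA 2022. arXiv:2110.15260.
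- [ERS19] T. Eden, D. Ron, C. Seshadhri. Sublinear time estimation of degree distribution moments: the arboricity connection. SIAM J. Discrete Math., 2019.
- [Fei06] U. Feige. On sums of independent random variables with unbounded variance and estimating the average degree in a graph. SIAM J. Comput., 2006.
- [GR08] O. Goldreich, D. Ron. Approximating average parameters of graphs. Random Structures & Algorithms, 2008.
- [Hak65] S. L. Hakimi. On the degrees of the vertices of a directed graph. J. Franklin Inst., 1965.
- [LS93] N. Linial, M. Saks. Low diameter graph decompositions. Combinatorica, 1993.
- [LZ88] T. Lyons, W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. Astérisque 157–158, 1988.
- [MTVV15] A. McGregor, D. Tench, S. Vorotnikova, H. Vu. Densest subgraph in dynamic graph streams. MFCS 2015.
- [NW64] C. St. J. A. Nash-Williams. Decomposition of finite graphs into forests. J. London Math. Soc., 1964.
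- [PR07] M. Parnas, D. Ron. Approximating the minimum vertex cover in sublinear time and a connection to distributed algorithms. Theoret. Comput. Sci., 2007.
- [SV20] H.-H. Su, H. Vu. Distributed dense subgraph detection and low outdegree orientation. DISC 2020.

## Appendix A: Further Discussion on the Results

**Degeneracy.** The degeneracy of a graph lies between $\rho$ and $2\rho$. Theorems 1 and 2 therefore approximate it within $2+\varepsilon$ at the same cost.

**Limitations.** We bound queries rather than running time, and we return values rather than a subgraph. The constants are far too large for practice. Our overhead over $n/\alpha$ is subpolynomial, while that of [DGP25] is polylogarithmic in $n$, so Theorem 1 does not subsume their theorem. Whether accuracy $1\pm\varepsilon$ is possible with $(n/\alpha)\,\mathrm{poly}(\varepsilon^{-1}\log n)$ queries remains open.

## Appendix B: Proofs for Section 5

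### B.1 Proof of Lemma 6

All implicit constants in this subsection are absolute. Note that $R/T=L^2$ and $Ib=R/L$.

**Proof of part (1).** The *state* of $v$ consists of $y_v$, $s_v$, its remaining edges with their values $M_e$, and whether it has failed in the current block.

After a round, the state of $v$ can be computed by simulating the walks started by $v$ and its neighbours. This inspects $\exp(O(L))$ earlier states, all within distance $T+1$ of $v$. After a cut, it can be computed from the $\exp(O(L^{13}))$ earlier states within distance $L^{12}$.

Evaluate states recursively, drawing random bits when first needed and storing them. There are $R$ rounds and $b$ cuts, so the number of probes is
$$\exp\big(O(LR+L^{13}b)\big)=\exp(O(L^{24}))\le B .$$

**Removing the sampling error.** In a given round, define for $0\le j\le T$
$$z_j(v)=\mathbb E_v\exp\big((g_{e_1}+\dots+g_{e_j})/T\big),\qquad x_v=\frac1T\sum_{j=0}^{T-1}z_j(v),$$
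where the expectation is over the walk from $v$. All of $z_j(v),x_v,\widehat x_v$ lie in $[\exp(-1),\exp(1)]\subset[1/3,3]$. Call $\widehat x_v$ *accurate* if $|\ln(\widehat x_v/x_v)|\le1/(4LT)$. By Azuma–Hoeffding, each estimate is inaccurate with probability $\exp(-\Omega(L^{90}/(LT)^2))=\exp(-\Omega(L^{48}))$, given the earlier rounds.

The *idealized process* uses the same random bits, but replaces each inaccurate estimate by $x_v$. By induction over the rounds and cuts, the two processes agree on whether $e$ is marked unless a replacement occurs within distance $R(T+1)+bL^{12}=O(L^{42})$ of $e$. That region involves $\exp(O(L^{43}))$ estimates. So the processes disagree on $e$ with probability at most $\exp(-L^{47})$. From now on we analyse the idealized process.

**Claim 10.** A round raises $\ln C_v$ by at most $7/T$. If $v$ fails in the round, then
$$\Pr\nolimits_v\big[g_{e_1}+\dots+g_{e_T}>T/(24L)\big]\ge1/(36L).$$

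*Proof.* Let $h^+$ be the vertex that the dart $h$ points to. Conditioning on the first step of the walk gives
$$\sum_{h\text{ leaves }v}\frac{w_h}{\pi_v}\exp(g_h/T)\,x_{h^+}=\frac1T\sum_{j=1}^Tz_j(v)=x_v+\frac{z_T(v)-1}T .$$
The round multiplies $C_v$ by $\sum_h(w_h/\pi_v)\exp(g_h/T)\,\widehat x_{h^+}/\widehat x_v$. By accuracy, $\ln C_v$ therefore rises by at most
$$\frac1{2LT}+\frac{z_T(v)-1}{Tx_v}\le\frac7T .$$
If $v$ fails, the same bound gives $z_T(v)>1+x_v/(2L)\ge1+1/(6L)$. On the other hand, if $P$ is the probability in the claim, then $z_T(v)\le\exp(1/(24L))+3P\le1+1/(12L)+3P$. ∎

Initially $C_v\le2\Delta$, and cuts only lower $C_v$. Hence at all times
$$C_v\le\exp(8L^2),\qquad|\ln M_e|\le L^2,\qquad|\ln y_v|\le R.\tag{5}$$
A remaining edge $e=uv$ has $M_ey_u/y_v\le C_v$ and $M_ey_v/y_u\le C_u$. Together with (5), this gives
$$M_e^2\le C_uC_v,\qquad|\ln(y_u/y_v)|\le9L^2,\qquad C_v\ge\exp(-10L^2).\tag{6}$$

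**Proof of part (2).** The distances from the endpoints of an edge to the failed vertices differ by at most one. So a cut deletes the edge for at most one value of $r$. Over all blocks, it is deleted with probability at most $b/L^{12}=1/L$.

Consider an edge $e=uv$ that is neither deleted nor marked. Each endpoint failed in fewer than $I$ blocks, and so in fewer than $R/L$ rounds. By Claim 10, at the end
$$\ln C_u,\ \ln C_v\ \le\ \ln(2\Delta)+\frac R{LT}+\frac RL\cdot\frac7T\ \le\ 10L .$$
By (6), $\ln M_e\le10L$. But $T\ln M_e$ equals $R$ minus the total number of times $e$ was selected. So $e$ was selected at least $(1-10/L)R$ times.

The vertices of $S$ make at most $a|S|R$ selections. Hence $F$ contains at most $a|S|+10|F|/L$ such edges. Deleted edges and disagreements with the real process each add at most $|F|/L$ in expectation.

**Proof of part (3).** The procedure acts on each component separately, so assume that $K$ is connected with edge set $F\neq\emptyset$. Fix an $a$-assignment of $K-Z$.

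**Claim 11.** In any round, let $U$ be a component of the current graph that has an edge, and let $Z_U$ be the set of its edges that lie in $Z$. Then
$$\sum_{v\in U\text{ fails}}\pi_v\le72L\Big(\exp(-L^{18}/4608)\,\pi(U)+T\,w(Z_U)\Big).$$

*Proof.* For a dart $h$ of an edge $e$ leaving $v$, put
$$\beta_h=\mathbf 1[v\text{ owns }e]-\mathbf 1[v\text{ selects }e].$$
For a loop, use this value on one dart and $0$ on the other. A vertex owns at most $a$ edges and selects the $a$ heaviest, so
$$\sum_{h\text{ leaves }v}w_h\beta_h\le0.\tag{7}$$
If $e\notin Z$ has darts $h$ and $\bar h$, then $g_e=\beta_h+\beta_{\bar h}$.

Start the walk at a vertex of $U$ drawn proportionally to $\pi$. A dart sequence $h_1,\dots,h_T$ through vertices $v_0,\dots,v_T$ has probability
$$\frac{w_{h_1}\cdots w_{h_T}}{\pi(U)\,\pi_{v_1}\cdots\pi_{v_{T-1}}}.$$
So the reversed sequence $\bar h_T,\dots,\bar h_1$ has the same law.

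By (7) and Azuma–Hoeffding, $\sum_i\beta_{h_i}$ exceeds $T/(48L)$ with probability at most $\exp(-L^{18}/4608)$. By reversal, the same holds for $\sum_i\beta_{\bar h_i}$. The walk is stationary, so it uses an edge of $Z$ with probability at most $2Tw(Z_U)/\pi(U)$. Outside these three events, $\sum_ig_{e_i}\le T/(24L)$. Now apply Claim 10. ∎

Put $\Lambda=\exp(L^{17})$ and consider the potential
$$\Psi=\sum_v\omega_vy_v^2,\qquad\omega_v=\Lambda^{\min\{s_v,I\}} .$$
Fix a block, and let $\Psi$ and $\omega_v$ denote the values at its start. During the block, each $y_v^2$ changes by a factor of at most $\exp(2b)$. The weight $\omega_v$ is constant on each current component.

Multiply Claim 11 by this constant, and sum over the components and the $b$ rounds. By (5) and (6), $\pi_v$ and $y_v^2$ agree up to a factor $\exp(10L^2)$ at non-isolated vertices, and $w_e\le\exp(O(R))$. So, with $y$ taken at the end of the block,
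$$\sum_{v\text{ failed}}\omega_vy_v^2\le\exp\big(O(b)-\Omega(L^{18})\big)\Psi+\exp(O(R))\,\Lambda^I|Z| .$$

A failed vertex has $\exp(O(L^{13}))$ vertices within distance $r$. They share its value of $\omega$. By (6), their values of $y^2$ exceed its own by a factor of at most $\exp(18L^{14})$. Therefore
$$\sum_{v\in Y}\omega_vy_v^2\le\exp(-\Omega(L^{18}))\,\Psi+\exp(O(R))\,\Lambda^I|Z| .$$
The cut multiplies these terms by at most $\Lambda$. The potential after the block is thus at most
$$\exp(3b)\,\Psi+\exp(O(R))\,\Lambda^I|Z| .$$

Initially $\Psi\le2|F|$. After all $b$ blocks, $\Psi\le\exp(O(R))(|F|+\Lambda^I|Z|)$. A vertex with $s_v\ge I$ contributes at least $\exp(-2R)\Lambda^I$ to $\Psi$ and has at most $\Delta$ edges. Since $\Lambda^I=\exp(L^{27})$,
$$|X|\le\exp(O(L^{22}))\big(\exp(-L^{27})|F|+|Z|\big).$$
Passing to the real process adds at most $\exp(-L^{47})|F|$ in expectation. For large $L$, the total is at most $|F|/D+B|Z|$. ∎

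### B.2 Proof of Lemma 7

**Implementation.** Within one call of `Delay`, all runs of $\mathcal C$ and all random choices are stored and reused. The input edge $e$ is placed in $H$. The membership of any other edge is decided when the first of its endpoints is *listed*.

To list $u$, choose each position of its adjacency list independently with probability $p$ and query the chosen positions. Add to $H$ the edges found whose membership was undecided. The other undecided edges at $u$ are excluded. Together with the edges at $u$ already in $H$, this reveals $H_u$ with the correct distribution.

Given the past, listing $u$ makes $pd_u$ `Neighbour` queries in expectation. When bounding expected durations, we may therefore charge it $1+pd_u$ ticks. For $x\ge1$, we then have the following costs.

- Deciding whether $q(A_u(\cdot))\ge x$ costs $O(x)$. Query $d_u$, and run $\mathcal C$ on the sampled edges one at a time until they are exhausted or their durations add up to $x$.
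- Computing $\lambda_u$ costs $O(1+\lambda_u)$.
- Deciding whether $\lambda_u\le x$, and finding $\lambda_u$ if so, costs $O(x)$. First check that $pd_u\le x$. Only then list $u$ and run $\mathcal C$ on $H_u$ within the budget.

So once $q_f$ is known for an edge $f\in H$, we can decide at cost $O(\Delta q_f)$ whether $f$ is blocked and how it appears in $K$. A probe to a non-isolated vertex $u$ of $K$ computes $\lambda_u$ and does this for each edge of $H_u$. It costs $O(\Delta\lambda_u)$.

**Proof of part (1).** Condition on all durations $q_f$. We show that $\sum_e\mathbb Eq'_e\le B^2q(E)$, and averaging over $q$ then gives the claim. There are three contributions.

*Decisions.* By Lemma 6(1) and (3), step 1 and the tests in steps 2 and 3 together cost $O(B\Delta\exp(2L^2)\,q_e)$.

*The rest of step 2.* Fix $u$ and sort $E_u$ by decreasing duration. The $i$-th edge passes the test at $u$ only if none of the first $i$ edges is in $A_u(\Delta)$. So the passing probabilities at $u$ sum to at most
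$$\sum_{i\ge1}\Big(1-\frac1{\Delta k}\Big)^i\le\Delta k .$$
The test is independent of $H$. Since $d_u\le q(E_u)$, we have $\mathbb E[\lambda_u\mid e\in H]\le q_e+2p\,q(E_u)$. Summing over $u$ and $e\in E_u$ gives $O(pk\Delta\,q(E))=O(\Delta^2q(E))$.

*Idling in step 3.* Fix a $k$-assignment of $G$ by Lemma 5. In the unconditioned experiment, let $Z$ be the set of edges $f\in H$ whose owner is closed to $f$ or owns more than $a$ edges of $H$.

Condition on $f\in H$, and let $u$ be the owner of $f$. By Markov's inequality, $u$ is closed to $f$ with probability at most $q(E_u)/(Dkq_f)$. If $p=1$, then $u$ owns at most $k\le a$ edges. If $p<1$, then $a\ge(1+\varepsilon)pk$, and the Chernoff bound shows that $u$ owns $a$ or more other edges of $H$ with probability at most $1/N\le1/D$. Since each vertex owns at most $k$ edges,
$$\frac{\mathbb E\,q(Z)}p\le\sum_u\frac{q(E_u)}D+\frac{q(E)}D=\frac{3q(E)}D .$$

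Every blocked edge is in $Z$. For an edge of $K$ outside $Z$, the owner is not closed to it and so is open to it. Thus the owners form an $a$-assignment of $K-Z$. Apply Lemma 6(3) to each component and use (3):
$$\mathbb E\,q(X)\le\exp(2L^2)\big(\mathbb E\,q(H)/D+B\,\mathbb E\,q(Z)\big).$$
The call on $e$ conditions on $e\in H$, an event of probability $p$. So the expected idle time in step 3, summed over all inputs $e$, is at most
$$\frac{2D}p\,\mathbb E[q(Z)+q(X)]=O\big(B\exp(2L^2)\,q(E)\big).$$

The three contributions add up to $B\exp(O(L^2))\,q(E)\le B^2q(E)$.

**Proof of part (2).** Let $F=E(S)$. The durations, the set $H$ and the ranks have the same distribution at every scale. Call $e\in H$ *ambiguous at scale $j$* if some endpoint $u$ satisfies
$$q(A_u(D_j))<q_e\le q(A_u(\Delta_j))\qquad\text{or}\qquad\Delta_jq_e<\lambda_u\le D_jq_e .$$
We have $D_j=\Delta_{j+1}$, and $q(A_u(x))$ is nonincreasing in $x$. So for each endpoint, each of the two conditions holds for at most one $j$. An edge is therefore ambiguous at no more than four scales. Fix a $j$ at which the expected number of ambiguous edges in $F\cap H$ is at most $4p|F|/J\le\varepsilon p|F|$.

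Suppose that $e\in H$ is not ambiguous and has an endpoint $u$ that is neither closed nor open to it. Then $q(A_u(D))<q_e$ and $\lambda_u>\Delta q_e$. As $e$ is not ambiguous, it follows that $q(A_u(\Delta))<q_e$ and $\lambda_u>Dq_e$. So step 2 ensures $q'_e\ge Dq_e$. Step 3 ensures the same for blocked and marked edges.

Every other edge of $F\cap H$ falls into one of three classes.

- It is ambiguous. There are at most $\varepsilon p|F|$ such edges in expectation.
- It has two open endpoints $u,v$ in different bands. Two open endpoints satisfy $|\ln\lambda_u-\ln\lambda_v|\le L$, so $\sigma$ separates them with probability at most $1/L$. There are at most $p|F|/L$ such edges in expectation.
- It is an unmarked edge of $K$. By Lemma 6(2), there are at most $a|S|+12p|F|/L$ such edges in expectation.

We have $13/L\le\varepsilon$ and
$$a|S|\le\frac{1+2\varepsilon}{1+8\varepsilon}\,p|F|\le(1-3\varepsilon)\,p|F| .$$
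So the three classes contain at most $(1-\varepsilon)p|F|$ edges in expectation. Dividing by $p|F|$ shows that a uniform $e\in F$, conditioned on $e\in H$, satisfies $q'_e\ge Dq_e$ with probability at least $\varepsilon$. ∎
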